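# Non-monotone integro-differential systems with arbitrary Lévy measure, Lipschitz driver and continuous data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamadène and Morlais proved existence and uniqueness of viscosity solutions for semilinear integro-differential systems that are not monotone in the nonlocal term, when the Lévy measure is finite. The known extensions to general Lévy measures require locally Lipschitz data and drivers of a special form. We remove these restrictions simultaneously. The Lévy measure is arbitrary, the driver is any Lipschitz function of the jump increments in $L^2(\lambda)$, and the data are merely continuous in $(t,x)$. Uniqueness holds among all continuous functions of polynomial growth. We also give an equivalent definition of solution that remains meaningful when each equation contains the gradients and jumps of all components, and we prove existence and uniqueness for such systems.

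## 1. Setting and results

### 1.1 The problem

Let $Q=[0,T]\times\mathbb R^k$ and $Q^\circ=(0,T)\times\mathbb R^k$. Let $\Pi$ be the class of continuous functions on $Q$, scalar or vector valued, with polynomial growth in $x$.

Let $\lambda$ be a σ-finite Borel measure on $E=\mathbb R^\ell\setminus\{0\}$. Let $B$ be a $d$-dimensional Brownian motion and $\mu$ an independent Poisson random measure with intensity $dt\,\lambda(de)$ and compensated measure $\tilde\mu$. We use their augmented natural filtration.

**(A1)** The functions $b:Q\to\mathbb R^k$ and $\sigma:Q\to\mathbb R^{k\times d}$ are continuous, and Lipschitz in $x$ uniformly in $t$. The function $\beta:Q\times E\to\mathbb R^k$ is Borel, and continuous in $(t,x)$ for each $e$. For some bounded $\rho\in L^2(\lambda)$,
$$|\beta(t,x,e)|\le\rho(e)(1+|x|),\qquad |\beta(t,x,e)-\beta(t,x',e)|\le\rho(e)|x-x'|.$$

The usual choice is $\rho=C(1\wedge|e|)$, with $\lambda$ any Lévy measure. Let $X=X^{t,x}$ solve
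$$dX_s=b(s,X_s)\,ds+\sigma(s,X_s)\,dB_s+\int_E\beta(s,X_{s-},e)\,\tilde\mu(ds,de),\qquad X_s=x\ \text{ for }s\le t.$$

Let $H$ be the Hilbert space $\mathbb R^d\times L^2(\lambda)$. For $w\in C(Q)$ and $\phi\in C^{1,2}=C^{1,2}(Q)$, put
$$Jw(t,x)(e)=w(t,x+\beta(t,x,e))-w(t,x),\qquad \Gamma\phi=(\sigma^\top D\phi,\,J\phi),$$
$$\mathcal A\phi=\partial_t\phi+b\cdot D\phi+\tfrac12\operatorname{tr}(\sigma\sigma^\top D^2\phi)+\int_E(J\phi-\beta\cdot D\phi)\,d\lambda .$$
These operators act componentwise on vectors. Jumps are locally bounded, so $\mathcal A\phi:Q\to\mathbb R$ and $\Gamma\phi:Q\to H$ are well defined and continuous without any growth condition on $\phi$. Moreover,
$$\mathcal A(\phi^2)=2\phi\,\mathcal A\phi+\|\Gamma\phi\|^2. \tag{1}$$

We study the following system for $u:Q\to\mathbb R^m$:
$$\mathcal Au+f(t,x,u,\Gamma u)=0,\qquad u(T,\cdot)=g. \tag{2}$$

**(A2)** The function $g$ is continuous with polynomial growth. The driver $f:Q\times\mathbb R^m\times H^m\to\mathbb R^m$ is continuous, and for some $C,p,L>0$,
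$$|f(t,x,y,0)|\le C(1+|x|+|y|)^p,\qquad |f(t,x,y,\theta)-f(t,x,y,\theta')|\le L\|\theta-\theta'\|.$$

**(A3)** The driver is Lipschitz in $y$, uniformly in the other variables.

We call $f$ *diagonal* if each $f^i$ depends on $\theta$ only through $\theta^i=(z^i,\zeta^i)\in H$. It may still depend on all of $y$.

For a predictable process $\Theta=(Z,U)$, write
$$I_s(\Theta)=\int_t^sZ_r\,dB_r+\int_t^s\!\!\int_EU_r(e)\,\tilde\mu(dr,de).$$
The backward SDE (BSDE) associated with (2) is
$$Y_s=g(X_T)+\int_s^Tf(r,X_r,Y_r,\Theta_r)\,dr-\big(I_T(\Theta)-I_s(\Theta)\big),\qquad t\le s\le T. \tag{3}$$
A solution has $Y$ adapted and càdlàg, $\Theta$ predictable, and $\mathbb E[\sup_s|Y_s|^2+\int_t^T\|\Theta_s\|^2ds]<\infty$. Under (A1)–(A3) there is a unique solution $(Y^{t,x},\Theta^{t,x})$; see [TL, BBP].

### 1.2 Previous results

The following results concern diagonal drivers. Unless stated otherwise, the driver has the form
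$$f^i=h^i\Big(t,x,y,z^i,\int_E\gamma_i(t,x,e)\,\zeta^i(e)\,\lambda(de)\Big),\qquad|\gamma_i|\le C(1\wedge|e|). \tag{4}$$

* **Barles, Buckdahn and Pardoux** [BBP] proved existence and uniqueness of viscosity solutions under the *monotonicity conditions*: $\gamma_i\ge0$, and $h^i$ is nondecreasing in its last argument. For uniqueness they also assume that the increments of $h^i$ in $x$ are locally bounded by a modulus of $|x-x'|(1+|z|)$.
* **Hamadène and Morlais** [HM] removed monotonicity when $\lambda(E)<\infty$. They assume that $\gamma_i$ is Lipschitz in $x$ and that the driver is continuous in $(t,x)$ uniformly in the other variables.
* **Hamadène** [H] allowed an arbitrary Lévy measure. He assumes that $g$, $h^i$ and $\gamma_i$ are locally Lipschitz in $x$, with constants of polynomial growth. The solution inherits this regularity, which gives a meaning to the nonlocal term.
* **Hamadène, Shi and Wu** [HSW] recently allowed $\zeta^i(e)$ in (4) to be replaced by $\Xi_i(\zeta^i(e))$, with $\Xi_i$ Lipschitz. They also require locally Lipschitz data.
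* **Hamadène, Mnif and Neffati** [HMN] treat the related problem with interconnected obstacles, for bounded data and $\int(1\wedge|e|)\,d\lambda<\infty$.

General Markovian BSDEs have also been characterized by the decoupled mild solutions of Barrasso and Russo [BR]. That notion uses the transition semigroup and an auxiliary unknown in place of the gradient, rather than pointwise tests of the equation.

### 1.3 New results

A function $\phi\in C^{1,2}$ *touches $w$ from above at* $P\in Q^\circ$ if $\phi\ge w$ on $Q$ and $\phi(P)=w(P)$. Touching from below is defined symmetrically.

**Definition 1.** Let $f$ be diagonal. A function $u\in\Pi$ with $u(T,\cdot)=g$ is a *viscosity solution* of (2) if the following holds. Whenever $\phi$ touches some $u^i$ from above (respectively below) at $P\in Q^\circ$, we have $Ju^i(P)\in L^2(\lambda)$ and
$$\mathcal A\phi(P)+f^i\big(P,u(P),(\sigma^\top D\phi(P),Ju^i(P))\big)\ge0\qquad(\text{respectively}\le0).$$

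This is the definition of [HM]: the jumps of the solution itself appear in the driver. The condition $Ju^i(P)\in L^2(\lambda)$ is automatic when $\lambda$ is finite or $u$ is locally Lipschitz in $x$. In general it is forced by the inequality (Remark 6).

**Theorem 1.** *Assume (A1)–(A3), with $f$ diagonal. Then (2) has exactly one viscosity solution in $\Pi$. It is $u(t,x)=Y^{t,x}_t$.*

Theorem 1 contains the main theorems of [HM], [H] and [HSW]. It needs no finiteness of $\lambda$, no structure such as (4), and no modulus of continuity for $f$ or $g$ in $x$. Even in the monotone case it removes the modulus condition of [BBP], which fails, for example, for $f=(1\wedge|x|)^{1/2}|z|$.

The earlier proofs freeze the nonlocal term as a continuous coefficient. That method is unavailable here: in Example 2 the nonlocal term of the solution is infinite at an interior point.

For non-diagonal drivers Definition 1 has no meaning, since touching $u^i$ gives no information about the gradient of $u^j$. We use a different formulation. For $w,h\in C(Q)$, say that *$\mathcal Aw+h\ge0$ in the viscosity sense* if $\mathcal A\psi(P)+h(P)\ge0$ whenever $\psi$ touches $w$ from above at $P\in Q^\circ$.

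**Definition 2.** A function $u\in\Pi$ with $u(T,\cdot)=g$ is a *quadratic viscosity solution* of (2) if there is $\kappa>0$ such that, for every $\phi\in C^{1,2}(Q;\mathbb R^m)$,
$$\mathcal A|u-\phi|^2+h_\phi\ge0\quad\text{in the viscosity sense,}$$
where
$$h_\phi=2\big\langle u-\phi,\ \mathcal A\phi+f(\cdot,u,\Gamma\phi)\big\rangle+\kappa|u-\phi|^2. \tag{5}$$

For smooth $u$ this is equivalent to the classical equation. One direction follows from (1) with $\kappa=L^2$. For the other, take $\phi=u-a$ with small constant vectors $a$.

**Theorem 2.** *Assume (A1)–(A3), with arbitrary coupling in gradients and jumps. Then (2) has exactly one quadratic viscosity solution in $\Pi$. It is $u(t,x)=Y^{t,x}_t$.*

Both theorems follow from an equivalence that does not require (A3).

**Theorem 3.** *Assume (A1) and (A2). Let $u\in\Pi$ with $u(T,\cdot)=g$. The following are equivalent.*

* *(a) For every $(t,x)$ there is $\Theta=(Z,U)$ such that $(u(s,X^{t,x}_s),\Theta_s)$ solves (3).*
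* *(b) $u$ is a quadratic viscosity solution.*

*If $f$ is diagonal, they are also equivalent to:*

* *(c) $u$ is a viscosity solution.*

*When (a) holds, one can take $\kappa=L^2$, and $U_s=Ju(s,X_{s-})$ holds $ds\otimes d\mathbb P\otimes d\lambda$-a.e.*

The obstacle problems of [HM] and [HMN] are not considered here.

**Method and credit.** The driver may violate the maximum principle, but the squares $(u^i-\phi)^2$ satisfy *linear* inequalities, for which the principle holds. These inequalities produce a family of submartingales, from which we recover the BSDE.

Several ideas have antecedents. Testing the squared distance to smooth functions is in the spirit of Lions's dissipative solutions [L]. Evaluating nonlocal operators on the solution at contact points is familiar for monotone equations [BI, CS]. Proving uniqueness through submartingales is familiar for path-dependent PDEs [RTZ]. The identification of $U$ by comparing jumps follows [HM].

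## 2. Standard facts

We use standard stochastic calculus [JS] and the following results.

**(F1)** Under (A1), the forward equation has a unique strong solution, which is unique in law and has the flow and Markov properties. For $q\ge2$,
$$\mathbb E\sup_s|X_s^{t,x}|^q\le C_q(1+|x|^q).$$
For each $s$, the map $(t,x)\mapsto X_s^{t,x}$ is continuous into $L^2(\mathbb P)$. The moment bounds, and continuity in the initial value, also hold for $\mathcal F_t$-measurable initial values. See [FK, BBP].

**(F2)** Every square-integrable martingale on $[t,T]$ that vanishes at $t$ equals $I(\Theta)$ for a predictable $\Theta$ with $\mathbb E\int\|\Theta\|^2ds<\infty$. BSDEs with square-integrable data and Lipschitz drivers have unique solutions. For two sets of data $(\xi,F)$ and $(\xi',F')$,
$$\mathbb E\sup_s|Y_s-Y'_s|^2\le C\,\mathbb E\Big[|\xi-\xi'|^2+\int|(F-F')(s,Y_s,\Theta_s)|^2ds\Big],$$
where $C$ depends only on $T$ and the Lipschitz constants. See [TL] and [BBP, §2].

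**(F3)** A semiconvex function has a second-order Taylor expansion almost everywhere (Alexandrov's theorem). Suppose $G$ is semiconvex near a closed ball, and its maximum over the ball exceeds its maximum over the boundary. Then, for every $r>0$, the points that maximize $G(\xi)-\nu\cdot\xi$ over the ball for some $|\nu|\le r$ form a set of positive measure (Jensen's lemma). See [CIL, Theorem A.2, and Lemma A.3 with its proof].

## 3. Contact points and squares

**Lemma 4 (gluing).** *Let $w\in C(Q)$, $\phi\in C^{1,2}$ and $P=(t,x)\in Q$, with $\phi(P)=w(P)$. Let $\delta=J(\phi-w)(P)$, a bounded function on $E$. There are $\phi_n\in C^{1,2}$, smooth if $\phi$ is smooth, with the following properties.*

1. *$\phi_n=\phi$ near $P$, and $\sup_Q|\phi_n-w|\to0$.*
2. *If $\phi\ge w$ near $P$, then $\phi_n\ge w$ on $Q$ for large $n$.*
3. *There are functions $0\le a_n\uparrow\mathbf 1_{\{\beta(P,\cdot)\ne0\}}$, each vanishing outside a set of finite measure, and $r_n\to0$ in $L^1(\lambda)\cap L^2(\lambda)$, such that*
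$$J\phi_n(P)=J\phi(P)-a_n\delta+r_n,\qquad \mathcal A\phi_n(P)=\mathcal A\phi(P)-\int a_n\delta\,d\lambda+o(1). \tag{6}$$

Since $\delta=0$ wherever $\beta(P,\cdot)=0$, we have $a_n\delta\to\delta$ pointwise.

*Proof.* Let $\chi$ be a smooth, radially nonincreasing function on $\mathbb R^{1+k}$, equal to 1 on the unit ball and to 0 outside the ball of radius 2. Put $\chi_n=\chi(n(\cdot-P))$. By a partition of unity, choose smooth $w_n$ with $w\le w_n\le w+n^{-3}$ on $Q$. Set $\phi_n=\chi_n\phi+(1-\chi_n)w_n$. The identity
$$\phi_n-w=\chi_n(\phi-w)+(1-\chi_n)(w_n-w)$$
gives properties 1 and 2.

Put $a_n(e)=1-\chi_n(t,x+\beta(P,e))$. The first identity in (6) holds with $0\le r_n\le n^{-3}a_n$. The function $a_n$ vanishes outside $\{|\beta(P,\cdot)|>1/n\}$, which has measure $O(n^2)$. Hence $r_n\to0$ in $L^1\cap L^2$. The second identity follows because $\phi_n$ and $\phi$ have the same derivatives at $P$. ∎

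The next result shows that Definition 1 is equivalent to the classical definition of [BBP] with an explicit error term.

**Proposition 5.** *Let $w\in C(Q)$ and $P\in Q^\circ$, and let $F:H\to\mathbb R$ be $L$-Lipschitz. The following statements are equivalent. Each is required for all $\phi$ touching $w$ from above at $P$, with $\delta=J(\phi-w)(P)\ge0$ and all operators evaluated at $P$.*

* *(i) $Jw\in L^2(\lambda)$ and $\mathcal A\phi+F(\sigma^\top D\phi,Jw)\ge0$.*
* *(ii) $\delta\in L^1(\lambda)$, $Jw\in L^2(\lambda)$ and $\mathcal A\phi+F(\sigma^\top D\phi,Jw)\ge\int\delta\,d\lambda$.*
* *(iii) $\mathcal A\phi+F(\Gamma\phi)\ge-\frac{L^2}4\sup_Q(\phi-w)$.*

*Proof.* Clearly (ii) implies (i). Applying (i) to the functions $\phi_n$ of Lemma 4 gives (ii), by (6) and monotone convergence.

If (ii) holds, then
$$\mathcal A\phi+F(\Gamma\phi)\ge\|\delta\|_1-L\|\delta\|_2\ge\|\delta\|_1-L\|\delta\|_\infty^{1/2}\|\delta\|_1^{1/2}\ge-\tfrac{L^2}4\|\delta\|_\infty .$$
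This gives (iii).

Assume (iii) and apply it to $\phi_n$. Since $\sup_Q(\phi_n-w)\to0$, formula (6) yields
$$\|a_n\delta\|_1\le\mathcal A\phi+F(\sigma^\top D\phi,\,J\phi-a_n\delta)+o(1). \tag{7}$$
The right side is at most $C+L\|\delta\|_\infty^{1/2}\|a_n\delta\|_1^{1/2}$. Hence $\|a_n\delta\|_1$ is bounded, and $\delta\in L^1\cap L^\infty\subset L^2$. It follows that $Jw=J\phi-\delta\in L^2$ and that $a_n\delta\to\delta$ in $L^1\cap L^2$. Passing to the limit in (7) gives (ii). ∎

**Remark 6.** Suppose the nonlocal argument in (4) is assigned any finite value at $P$, independent of $\phi$, and the viscosity inequality holds for all touching $\phi$. The proof of (i)⇒(ii) then gives $\delta\in L^1$, and hence $Ju^i(P)\in L^2$. So the integrability clause in Definition 1 excludes no function for which the earlier definitions make sense and hold.

**Proposition 7.** *Let $w\in C(Q)$. Let $F:Q\times H\to\mathbb R$ be continuous and $L$-Lipschitz in its second argument. The following are equivalent.*

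* *(α) Whenever $\phi$ touches $w$ from above (respectively below) at $P\in Q^\circ$, we have $Jw(P)\in L^2(\lambda)$ and, at $P$,*
$$\mathcal A\phi+F(\cdot,(\sigma^\top D\phi,Jw))\ge0\qquad(\textit{respectively}\le0).$$
* *(β) For every $\phi\in C^{1,2}$, in the viscosity sense,*
$$\mathcal A(w-\phi)^2+2(w-\phi)\big(\mathcal A\phi+F(\cdot,\Gamma\phi)\big)+L^2(w-\phi)^2\ge0. \tag{8}$$

*Proof.* Both statements are invariant under replacing $w$ by $-w$ and $F(P,\theta)$ by $-F(P,-\theta)$.

(β)⇒(α). Let $\phi$ touch $w$ from above at $P$. We check (iii) of Proposition 5, and may assume that $M=\sup_Q(\phi-w)$ is finite. For $a>M/2$, the constant $a^2$ touches $(w-(\phi-a))^2$ from above at $P$. Applying (8) with $\phi-a$ gives
$$2a\big(\mathcal A\phi(P)+F(P,\Gamma\phi(P))\big)+L^2a^2\ge0.$$
Divide by $2a$ and let $a\downarrow M/2$. This proves (iii), and hence (i). Contact from below follows by symmetry.

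(α)⇒(β). Put $v=w-\phi$. Let $\psi$ touch $v^2$ from above at $P$, and let $a=v(P)$. If $a=0$, then $\psi$ has a global minimum at $P$, so $\mathcal A\psi(P)\ge0$, as required.

By symmetry we may now assume $a>0$. Adding $\varepsilon|\cdot-P|^2$ to $\psi$ changes $\mathcal A\psi(P)$ by $O(\varepsilon)$. We may therefore also assume $\psi>0$ on $Q$.

Then $\eta=\sqrt\psi$ belongs to $C^{1,2}$, with $\eta\ge|v|$ and $\eta(P)=a$. Thus $\phi+\eta$ touches $w$ from above at $P$. Evaluate everything at $P$, and set
$$\delta=J\eta-Jv,\qquad R=\big(|\sigma^\top D\eta|^2+\|Jv\|_2^2\big)^{1/2}.$$
By Proposition 5(ii), $\delta\in L^1$ and $R<\infty$. The same statement and the Lipschitz bound give
$$\mathcal A\eta+\mathcal A\phi+F(P,\Gamma\phi)\ge\int\delta\,d\lambda-LR.$$

Since $\eta^2\ge v^2$ everywhere, $(a+J\eta)^2\ge(a+Jv)^2$ on $E$. Equivalently, $2a\delta+(J\eta)^2\ge(Jv)^2$. Therefore
$$2a\int\delta\,d\lambda+\|\Gamma\eta\|^2\ge R^2.$$
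Using (1), we conclude that
$$\begin{aligned}\mathcal A\psi+2a\big(\mathcal A\phi+F(P,\Gamma\phi)\big)&=2a\big(\mathcal A\eta+\mathcal A\phi+F(P,\Gamma\phi)\big)+\|\Gamma\eta\|^2\\&\ge R^2-2aLR\ \ge\ -L^2a^2.\end{aligned}$$
This is (8). ∎

## 4. Linear inequalities and submartingales

This section is a form of the classical linear comparison principle (compare [BBP, BI]). We include a proof under our exact hypotheses.

**Lemma 8.** *Suppose $\mathcal Aw+h\ge0$ in the viscosity sense. Let $P\in Q^\circ$, and let $\phi$ be a quadratic polynomial with $\phi(P)=w(P)$ and $w(P')\le\phi(P')+o(|P'-P|^2)$. Then, at $P$,*
$$\partial_t\phi+b\cdot D\phi+\tfrac12\operatorname{tr}(\sigma\sigma^\top D^2\phi)+\int(Jw-\beta\cdot D\phi)\,d\lambda+h\ge0,$$
*and the integral converges absolutely.*

*Proof.* The function $\phi^\varepsilon=\phi+\varepsilon|\cdot-P|^2$ lies above $w$ near $P$. Put $\delta=J(\phi^\varepsilon-w)(P)$. Its negative part is bounded and vanishes where $|\beta(P,\cdot)|$ is small, so it is integrable. Lemma 4 and monotone convergence give
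$$\int\delta\,d\lambda\le\mathcal A\phi^\varepsilon(P)+h(P).$$
This is the assertion with an additional term $\varepsilon\operatorname{tr}(\sigma\sigma^\top)$. Let $\varepsilon\to0$. ∎

**Proposition 9.** *Let $w,h\in C(Q)$, and put*
$$S^{t,x}_s=w(s,X^{t,x}_s)+\int_t^sh(r,X^{t,x}_r)\,dr,\qquad t\le s\le T.$$

1. *If every $S^{t,x}$ is a local submartingale, then $\mathcal Aw+h\ge0$ in the viscosity sense.*
2. *If $w,h\in\Pi$ and $\mathcal Aw+h\ge0$ in the viscosity sense, then every $S^{t,x}$ is a submartingale.*

*Proof of 1.* Let $\psi$ touch $w$ from above at $(t,x)\in Q^\circ$. Let $\tau$ be the minimum of $T$ and the exit time of $X$ from the unit ball around $x$. Then $\tau>t$ almost surely, and $X$ is bounded on $[t,\tau]$. So $S^{t,x}$ stopped at $\tau$ is a submartingale. Since $\psi\ge w$ with equality at $(t,x)$, Itô's formula gives
$$\mathbb E\int_t^{\tau\wedge(t+\varepsilon)}(\mathcal A\psi+h)(s,X_s)\,ds\ge0.$$
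Divide by $\varepsilon$ and let $\varepsilon\to0$.

*Proof of 2.* Fix $T'\in(0,T]$. On $Q'=[0,T']\times\mathbb R^k$, define
$$v(t,x)=\mathbb E\Big[w(T',X^{t,x}_{T'})+\int_t^{T'}h(r,X_r^{t,x})\,dr\Big].$$
By the Markov property, it suffices to prove $w\le v$ on $Q'$.

By (F1), $v$ is continuous with polynomial growth, and $v(s,X_s)+\int_t^sh(r,X_r)dr$ is a martingale. Part 1 gives $\mathcal A(-v)-h\ge0$ in the viscosity sense on $Q'$.

*Penalization.* Let $\Lambda=e^{-Ct}(1+|x|^2)^q$. Choose the integer $q\ge1$ so that $|w|+|v|=o(|x|^{2q})$ at infinity. By (A1) and Taylor's formula, $\mathcal A\Lambda\le0$ when $C$ is large. For $c>0$, put
$$w_1=w-c\Lambda,\qquad w_2=-v-c\Lambda.$$
These functions satisfy $\mathcal Aw_1+h\ge0$ and $\mathcal Aw_2-h\ge0$ in the viscosity sense. They tend to $-\infty$ as $|x|\to\infty$, uniformly in $t$.

Suppose $w>v$ somewhere. Fix $c$ so small that $\sup(w_1+w_2-c/t)>0$. Let $\xi_\varepsilon=(t_\varepsilon,x_\varepsilon,y_\varepsilon)$ maximize
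$$w_1(t,x)+w_2(t,y)-\frac ct-\frac{|x-y|^2}{2\varepsilon}$$
over $O=(0,T']\times\mathbb R^{2k}$. These points stay in a compact subset of $O$, and $|x_\varepsilon-y_\varepsilon|^2/\varepsilon\to0$ by [CIL, Lemma 3.1]. Since $w_1+w_2<0$ at time $T'$, we have $t_\varepsilon<T'$ for small $\varepsilon$. Fix such an $\varepsilon$. For $\xi=(t,x,y)$ and $\nu\in\mathbb R^{1+2k}$, put
$$\varphi_\nu(\xi)=\frac ct+\frac{|x-y|^2}{2\varepsilon}+\varepsilon|\xi-\xi_\varepsilon|^2+\nu\cdot\xi .$$

*Regularization.* The sup-convolutions
$$w_j^\alpha(P)=\max_{P'\in Q'}\Big\{w_j(P')-\frac{|P-P'|^2}{2\alpha}\Big\}$$
are semiconvex and uniformly bounded above. They converge to $w_j$ locally uniformly on $Q'$ as $\alpha\to0$. Put $W^\alpha(\xi)=w_1^\alpha(t,x)+w_2^\alpha(t,y)$.

As $(\alpha,\nu)\to0$, the global maximizers of $W^\alpha-\varphi_\nu$ on $O$ stay in a compact subset of $O$. They converge to $\xi_\varepsilon$, the unique maximizer of the limit function. Hence, for small $\alpha$ and $\nu$, the maximizers over a fixed small ball around $\xi_\varepsilon$ are interior and global.

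By (F3), along a sequence $(\alpha,\nu)\to0$ we can choose global maximizers $\xi=(t,x,y)$ such that $w_1^\alpha$ and $w_2^\alpha$ have second-order expansions at $(t,x)$ and $(t,y)$ respectively. Let $P_1$ and $P_2$ attain the maxima defining $w_1^\alpha(t,x)$ and $w_2^\alpha(t,y)$. Then $P_1\to(t_\varepsilon,x_\varepsilon)$ and $P_2\to(t_\varepsilon,y_\varepsilon)$.

Whenever $P_1+\eta\in Q'$, the definition of $w_1^\alpha$ gives
$$w_1(P_1+\eta)-w_1(P_1)\le w_1^\alpha((t,x)+\eta)-w_1^\alpha(t,x), \tag{9}$$
and likewise for $w_2$. So Lemma 8 applies to $w_j$ at $P_j$, with the first and second derivatives of $w_j^\alpha$.

*Conclusion.* Let $\hat{\mathcal A}$ be the operator of the form $\mathcal A$ in the space variable $(x,y)$, with the frozen coefficients
$$\hat b=\binom{b(P_1)}{b(P_2)},\qquad\hat\sigma=\binom{\sigma(P_1)}{\sigma(P_2)},\qquad\hat\beta(e)=\binom{\beta(P_1,e)}{\beta(P_2,e)}.$$
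At the global maximizer $\xi$, the functions $W^\alpha$ and $\varphi_\nu$ have equal first derivatives, and $D^2W^\alpha\le D^2\varphi_\nu$. Every increment of $W^\alpha$ from $\xi$ is at most the corresponding increment of $\varphi_\nu$. Adding the two inequalities from Lemma 8, and using (9) in the integrals, we obtain
$$0\le h(P_1)-h(P_2)+\hat{\mathcal A}\varphi_\nu(\xi).$$
The integrand in $\hat{\mathcal A}\varphi_\nu$ is
$$\frac{|\beta(P_1,e)-\beta(P_2,e)|^2}{2\varepsilon}+\varepsilon|\hat\beta(e)|^2.$$
Let $(\alpha,\nu)\to0$. Dominated convergence and (A1) give
$$\frac c{T^2}\le h(t_\varepsilon,x_\varepsilon)-h(t_\varepsilon,y_\varepsilon)+C\frac{|x_\varepsilon-y_\varepsilon|^2}\varepsilon+C\varepsilon,$$
with $C$ independent of $\varepsilon$. The right side tends to 0 as $\varepsilon\to0$, a contradiction. ∎

## 5. Recovering the BSDE

Choose a countable set $\mathcal D_0\subset C_c^\infty(\mathbb R^k;\mathbb R^m)$ that contains 0 and is dense for the $C^1$ norm. Put $\mathcal D=\mathcal D_0+\mathbb Q^m$, and view its elements as functions on $Q$. If $u\in\Pi$ and $\phi\in\mathcal D$, then the function $h_\phi$ in (5) belongs to $\Pi$.

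**Proposition 10.** *Assume (A1) and (A2). Let $u\in\Pi$ with $u(T,\cdot)=g$, and let $\kappa>0$. Fix $(t,x)$ and put $X=X^{t,x}$ and $Y_s=u(s,X_s)$. Suppose that*
$$S^\phi_s=|Y_s-\phi(s,X_s)|^2+\int_t^sh_\phi(r,X_r)\,dr$$
*is a submartingale for every $\phi\in\mathcal D$. Then $(Y,\Theta)$ solves (3) for some $\Theta=(Z,U)$, and $U_s=Ju(s,X_{s-})$ almost everywhere.*

*Proof.*

**Step 1: $Y$ is a semimartingale.** Each $S^\phi$ is càdlàg, and its supremum is square integrable. Both terms of its Doob–Meyer decomposition are therefore square integrable. If $c_i$ is the $i$th basis vector of $\mathbb R^m$, then $4Y^i=|Y+c_i|^2-|Y-c_i|^2$. Using $\phi=\pm c_i$ and (F2), we obtain
$$Y_s=u(t,x)-K_s+I_s(\Theta). \tag{10}$$
Here $\mathbb E\int_t^T\|\Theta_s\|^2ds<\infty$. The process $K$ is predictable and càdlàg, $K_t=0$, and its total variation $\operatorname{Var}(K)$ is square integrable.

The processes $Y$ and $I(\Theta)$ jump only at the times of atoms of $\mu$. Almost surely there is no such atom at any given predictable time. Hence the predictable process $K$ is continuous.

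**Step 2: identification of $U$.** Almost surely, at every atom $(s,e)$ of $\mu$ with $s>t$, we have $\Delta X_s=\beta(s,X_{s-},e)$ and $\Delta Y_s=U_s(e)$. Thus the nonnegative predictable function
$$|U_s(e)-Ju(s,X_{s-})(e)|^2$$
has integral zero against $\mu$. The compensation formula holds for all nonnegative predictable functions, without an integrability assumption. It gives $U_s=Ju(s,X_{s-})$, $ds\otimes d\mathbb P\otimes d\lambda$-a.e.

**Step 3: $Z_s^i$ lies in the range of $\sigma(s,X_{s-})^\top$.** Let $\pi_s$ be the orthogonal projection onto $\ker\sigma(s,X_{s-})$. It is a Borel function of that matrix, so it is predictable. Put
$$\eta_s=\frac{\pi_sZ^i_s}{1+|Z_s^i|},\qquad N_s=\int_t^s\eta_r\cdot dB_r.$$
Fix $t\le r<r'\le T$, and let $\mathbb P^\varepsilon$ have density
$$\exp\Big(\varepsilon(N_{r'}-N_r)-\frac{\varepsilon^2}2\int_r^{r'}|\eta_s|^2ds\Big)$$
with respect to $\mathbb P$. By Girsanov's theorem, under $\mathbb P^\varepsilon$ the process $B^\varepsilon=B-\varepsilon\int\mathbf 1_{(r,r']}\eta\,ds$ is a Brownian motion, and $\mu$ is an independent Poisson measure with unchanged intensity.

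Since $\sigma\eta=0$, the process $X$ solves the same SDE driven by $(B^\varepsilon,\mu)$. By uniqueness in law, $\mathbb E^\varepsilon[Y^i_{r'}-Y^i_r]$ does not depend on $\varepsilon$. As $\eta$ is bounded, we may differentiate at $\varepsilon=0$ to get
$$\mathbb E\big[(Y^i_{r'}-Y^i_r)(N_{r'}-N_r)\big]=0.$$
By (10), this means
$$\mathbb E\int_r^{r'}Z^i_s\cdot\eta_s\,ds=\mathbb E\big[(K^i_{r'}-K^i_r)(N_{r'}-N_r)\big].$$
Summing over a partition $(r_j)$ of $[t,T]$ gives
$$\mathbb E\int_t^T\frac{|\pi_sZ_s^i|^2}{1+|Z_s^i|}\,ds\le\mathbb E\Big[\operatorname{Var}(K)\max_j|N_{r_{j+1}}-N_{r_j}|\Big].$$
The process $N$ is continuous, and $\operatorname{Var}(K)\sup_s|N_s|$ is integrable. So the right side tends to 0 with the mesh. Hence $\pi_sZ_s^i=0$ almost everywhere, as claimed.

**Step 4: almost everywhere, $\Theta_s$ lies in the closure of $\{\Gamma\phi(s,X_s):\phi\in\mathcal D_0\}$.** For almost every $(s,\omega)$ we have $X_s=X_{s-}$. Put $P=(s,X_s)$. By Steps 2 and 3, there are $p_i\in\mathbb R^k$ with
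$$\Theta^i_s=(\sigma(P)^\top p_i,\ Ju^i(P)),\qquad Ju^i(P)\in L^2(\lambda).$$
Apply Lemma 4 to $w=u^i$ and the affine function $(r,y)\mapsto u^i(P)+p_i\cdot(y-X_s)$. Here $\delta\in L^2(\lambda)$, so (6) gives smooth functions $\phi_n^i$ with $\Gamma\phi^i_n(P)\to\Theta_s^i$.

Freezing time at $s$ and cutting off outside a large ball does not change $\Gamma\phi_n^i(P)$. Finally, $\|\Gamma\phi(P)\|\le C_P\|D\phi\|_\infty$, so the claim follows from the density of $\mathcal D_0$.

**Step 5: identification of $K$.** Let $\phi\in\mathcal D$ and $V_s=Y_s-\phi(X_s)$. Write
$$\Gamma_s^\phi=\Gamma\phi(s,X_{s-}),\qquad f_s(\theta)=f(s,X_s,Y_s,\theta).$$
By (10) and Itô's formula,
$$dV_s=-dK_s-\mathcal A\phi(s,X_s)\,ds+dI_s(\Theta-\Gamma^\phi).$$
Hence the predictable finite-variation part of $S^\phi$ has differential
$$-2\langle V_s,dK_s\rangle+\Big(2\langle V_s,f_s(\Gamma^\phi_s)\rangle+\|\Theta_s-\Gamma_s^\phi\|^2+\kappa|V_s|^2\Big)ds. \tag{11}$$
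Almost surely, (11) is a nonnegative measure for all $\phi$ in the countable set $\mathcal D$. Fix such a path, and write the Lebesgue decomposition
$$dK_s=k_s\,ds+n_s\,\varsigma(ds),$$
where $\varsigma\ge0$ is singular and $|n_s|=1$.

Take the singular part of (11) for constant $\phi$. It shows that, for $\varsigma$-a.e. $s$, we have $\langle Y_s-c,n_s\rangle\le0$ for all $c\in\mathbb Q^m$. This is impossible for a unit vector $n_s$. Hence $\varsigma=0$.

Now take $\phi\in\mathcal D_0$ and use (11) for all $\phi+c$ with $c\in\mathbb Q^m$. Adding $c$ does not change $\Gamma^\phi$, while $V_s$ runs through a dense subset of $\mathbb R^m$. So for almost every $s$, all $\phi\in\mathcal D_0$ and all $a\in\mathbb R^m$,
$$2\langle a,\ k_s-f_s(\Gamma_s^\phi)\rangle\le\|\Theta_s-\Gamma_s^\phi\|^2+\kappa|a|^2.$$
Choosing $a=(k_s-f_s(\Gamma_s^\phi))/\kappa$ gives
$$|k_s-f_s(\Gamma_s^\phi)|\le\sqrt\kappa\,\|\Theta_s-\Gamma_s^\phi\|.$$
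By Step 4, we can let $\Gamma_s^\phi\to\Theta_s$ for almost every $(s,\omega)$. Therefore $k_s=f_s(\Theta_s)$ almost everywhere. Since $Y_T=g(X_T)$, equation (10) is the BSDE (3). ∎

## 6. Proofs of the theorems

### Proof of Theorem 3

**(a)⇒(b).** Let $\phi\in C^{1,2}(Q;\mathbb R^m)$ and $\kappa=L^2$. The Itô computation leading to (11) applies after localization, with $V_s=Y_s-\phi(s,X_s)$ and $dK_s=f_s(\Theta_s)\,ds$. The drift of $S^\phi$ is
$$2\langle V_s,f_s(\Gamma_s^\phi)-f_s(\Theta_s)\rangle+\|\Theta_s-\Gamma_s^\phi\|^2+L^2|V_s|^2\ \ge\ \big(\|\Theta_s-\Gamma_s^\phi\|-L|V_s|\big)^2\ge0.$$
So $S^\phi$ is a local submartingale, and Proposition 9(1) gives (b).

**(b)⇒(a).** By Proposition 9(2), $S^\phi$ is a submartingale for every $\phi\in\mathcal D$. Proposition 10 gives (a). It also gives the formula for $U$, since $\Theta$ is determined by the martingale part of $Y$.

Now let $f$ be diagonal, and put $F^i(P,\theta)=f^i(P,u(P),\theta)$ for $\theta\in H$. This function is continuous, and $L$-Lipschitz in $\theta$.

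**(a)⇒(c).** The computation in (a)⇒(b) applies to each component separately. It gives (8) for $w=u^i$ and $F=F^i$. Proposition 7 gives (c).

**(c)⇒(a).** By Proposition 7, inequality (8) holds for each pair $(u^i,F^i)$. For $\phi\in\mathcal D$, apply Proposition 9(2) to (8) with the component $\phi^i$. The sum of the resulting $m$ submartingales is $S^\phi$, with $\kappa=L^2$. Proposition 10 gives (a). ∎

### Proof of Theorems 1 and 2

By Theorem 3 and uniqueness for (3), any solution in either sense satisfies $u(t,x)=Y_t^{t,x}$. This proves uniqueness.

For existence, it remains to check that $u(t,x):=Y_t^{t,x}$ belongs to $\Pi$ and satisfies (a). This is the standard argument of [BBP, Proposition 2.5]. We recall it to show that continuity of the data suffices.

The BSDE can be solved in the filtration generated by the increments of $B$ and $\mu$ after time $t$. Hence $u(t,x)$ is deterministic. It has polynomial growth by (F1) and (F2).

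Extend (3) to $[0,T]$ with driver $\mathbf 1_{s\ge t}f$, so that $Y_0^{t,x}=u(t,x)$. Let $(t_n,x_n)\to(t,x)$. Write $X^n=X^{t_n,x_n}$, and let $(X,Y,\Theta)$ correspond to $(t,x)$. By (F2),
$$\begin{aligned}|u(t_n,x_n)-u(t,x)|^2\le{}&C\,\mathbb E|g(X_T^n)-g(X_T)|^2\\&+C\,\mathbb E\int_0^T\big|\mathbf 1_{s\ge t_n}f(s,X^n_s,Y_s,\Theta_s)-\mathbf 1_{s\ge t}f(s,X_s,Y_s,\Theta_s)\big|^2ds.\end{aligned}$$
Both integrands tend to 0 in measure, by (F1) and continuity of $f$ and $g$. The second is bounded by
$$C\big(1+|X_s^n|^{2p}+|X_s|^{2p}+|Y_s|^2+\|\Theta_s\|^2\big).$$
The moment bounds in (F1) show that both are uniformly integrable. Thus $u$ is continuous.

Fix $s$. By uniqueness, $Y^{s,\xi}_s=u(s,\xi)$ for every finitely valued $\mathcal F_s$-measurable initial value $\xi$. Choose such $\xi_n\to X_s^{t,x}$ almost surely, with $|\xi_n|\le|X_s^{t,x}|$. The same stability argument, together with the flow property, gives $Y_s^{s,\xi_n}\to Y_s^{t,x}$ in $L^2$. Hence $Y_s^{t,x}=u(s,X_s^{t,x})$ almost surely. Both sides are càdlàg, so (a) holds. Theorem 3 completes the proof. ∎

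## 7. Two examples

In both examples $k=m=\ell=1$ and $\sigma=0$.

**Example 1: the constant $L^2/4$ is optimal.** Let $\lambda$ be the unit mass at 1, and let $b=\beta=1$. Then
$$\mathcal A\phi(t,x)=\partial_t\phi(t,x)+\phi(t,x+1)-\phi(t,x).$$
Take $g=0$ and $f=-2\zeta(1)$, so that $L=2$ and $u=0$ is a classical solution. The function $\phi=\sin^2(\pi x/2)$ touches $u$ from above at $(t,0)$. At that point,
$$\mathcal A\phi+f(\Gamma\phi)=-1=-\tfrac{L^2}4\sup_Q(\phi-u).$$
So the constant in Proposition 5(iii) cannot be lowered. In particular, without monotonicity the definition of [BBP], which has no error term, can reject classical solutions.

**Example 2: the nonlocal term can be infinite at an interior point.** Let $T=2$, $b=0$ and $\lambda(de)=|e|^{-2}\mathbf 1_{0<|e|<1}\,de$. Put
$$\beta(t,x,e)=e\,\Big(1-\frac{|t-1|}{|e|^2}\Big)^+\mathbf 1_{|e|<1},\qquad f=\int e\,\zeta(e)\,\lambda(de).$$
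Let $g$ be bounded, continuous, odd and nondecreasing, with $g(x)=1/\log(2/x)$ for $0<x\le1$. Then (A1)–(A3) hold, and $f$ has the form (4) with a weight that changes sign.

The BSDE is linear. By Girsanov's theorem, $u(1,x)=\mathbb E^*g(X_2^{1,x})$, where $\mu$ has intensity $(1+e)\,ds\,\lambda(de)$ under $\mathbb P^*$.

After time 1, the coefficient $\beta$ vanishes outside $\{1<s<1+|e|^2\}$. This set has mass 2 under both intensities. The compensator term in the forward equation vanishes by symmetry of $\lambda$. Thus $X_2^{1,x}=x+\Sigma$, where $\Sigma$ is a finite sum of jumps that does not depend on $x$, and $\mathbb P^*(\Sigma=0)\ge\exp(-2)$.

Since $g$ is nondecreasing and $\beta(1,0,e)=e$ for $|e|<1$,
$$e\,Ju(1,0)(e)=e\,\mathbb E^*\big[g(e+\Sigma)-g(\Sigma)\big]\ge\exp(-2)\,e\,g(e)\ge0.$$
Therefore
$$\int e\,Ju(1,0)(e)\,\lambda(de)\ge\exp(-2)\int_0^1\frac{dr}{r\log(2/r)}=+\infty .$$

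The nonlocal term of the solution is infinite at $(1,0)$, so it cannot be frozen as a continuous coefficient as in [HM, H, HSW]. By Theorem 1 it is nevertheless finite at every contact point, and the inequalities at those points determine $u$.
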